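\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\be}{\mathbf e}
\newcommand{\val}{\operatorname{val}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}
\begin{frontmatter}

\title{Cuts of subgraphs sampled from graphs of large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

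\begin{abstract}
The max-cut density of a graph is the largest fraction of its edges that
a bipartition can cut. Zhao asked whether this density is nearly preserved
when a random half of the vertices is deleted, assuming only that the
average degree is large. We show that it is. The error is at most
$\epsilon$ once the average degree is of order $\epsilon^{-2}$, however the
degrees are distributed. This order is best possible, and so is the order
of the exponent in our bound on the failure probability. The proof combines
a fixed point theorem with Gaussian comparison, and shows more generally
that the part sizes and edge densities of all $q$-partitions are preserved.
We then extend this to arbitrary sampling rates. Finally, we show that the
answer changes for constraints on three variables: on linear hypergraphs
with $n$ vertices, average degree of order $\log n$ is both necessary and
sufficient.
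\end{abstract}

\begin{keyword}
maximum cut \sep vertex sampling \sep graph quotient \sep constraint satisfaction
\MSC[2020] 05C80 \sep 60C05 \sep 68W20
\end{keyword}
\end{frontmatter}

\section{Introduction}
The \emph{max-cut density} $\rho(G)$ of a graph $G$ is the largest number
of edges crossing a bipartition of its vertices, divided by the total number
$e(G)$ of edges. For dense graphs, this parameter can be read off from a
small random induced subgraph. This was discovered by Goldreich, Goldwasser
and Ron \cite{GGR}, and it became a basic example in property testing and in
the theory of graph limits. See \cite{ADKK,RV,MS} for quantitative versions,
and \cite{BCLSV} for the extension to partitions with more parts.

This paper is about graphs that need not be dense, and whose degrees may be
very uneven. For $0<p\le 1$, a \emph{$p$-sample} is a random vertex set $S$
that contains each vertex independently with probability $p$. We write
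$G[S]$ for the subgraph it induces. The following question of Yufei Zhao is
recorded in the survey of Gishboliner and Shapira \cite[Section~2.1]{GS}.

\begin{problem}[Zhao]
Given $\epsilon>0$, is there an $M=M(\epsilon)$ with the following property?
If $G$ has $n$ vertices and at least $Mn$ edges, and $S$ is a
$\frac12$-sample, then $|\rho(G[S])-\rho(G)|\le\epsilon$ with high
probability.
\end{problem}

Some lower bound on the number of edges is needed. A disjoint union of many
triangles has max-cut density $2/3$, while its sample has density close to
$5/6$. A positive answer was known in two situations.
\begin{enumerate}
\item The graph is fairly dense, say $e(G)\ge n^{1.8}$. Zhao observed that
this case follows from \cite{ADKK}; see \cite{GS}.
\item All degrees lie within a constant factor of each other. This case is
covered by the subsampling theorem of Barak, Hardt, Holenstein and Steurer
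\cite{BHHS}.
\end{enumerate}
The usual method is to describe a nearly optimal cut by its restriction to a
small random set of vertices, and to take a union bound over these
restrictions. Uneven degrees are an obstacle to this method. If a few
vertices meet a large share of the edges, then the size of a fixed cut in
the sample is too weakly concentrated for such a union bound.

\subsection{Contribution of this paper}
We show that (1) large average degree alone guarantees that the max-cut
density survives sampling, (2) the same holds for the statistics of all
partitions with a given number of parts, and (3) for constraints on three
variables the average degree has to grow logarithmically.

\subsubsection*{I. The max-cut density of a random half}
Our main result answers Zhao's question with $M=O(\epsilon^{-2})$.

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le1$. Let $G$ be a graph with $n$ vertices,
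$m\ge 7200\,\epsilon^{-2}n$ edges and maximum degree $\Delta$, and let $S$
be a $\frac12$-sample. With probability at least
\[
1-2\exp\Big(-\frac{\epsilon^2m}{400\,\Delta}\Big),
\]
the graph $G[S]$ has an edge and $|\rho(G[S])-\rho(G)|\le\epsilon$.
\end{theorem}

The theorem places no restriction on $\Delta$. As $\Delta<n$, the failure
probability is at most $2\exp(-\epsilon^2m/(400n))\le 2e^{-18}$. It tends to
zero whenever $\Delta=o(m)$, even if the average degree stays bounded.

For arbitrary graphs and fixed $M$, one cannot ask for a failure probability
that tends to zero with $n$. Indeed, Theorem~\ref{thm:main} and
Proposition~\ref{prop:sharp} together show that, for small $\epsilon$ and
$\gamma$, the least $M$ that guarantees failure probability at most $\gamma$
has order $\epsilon^{-2}\log(1/\gamma)$.

In Section~\ref{sec:transfer} we pass from the sample to the whole graph one
vertex at a time, and bound the total error of all $n$ steps by a single
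supremum $D$. In Section~\ref{sec:defect} we estimate $D$ by Gaussian
comparison. A vertex contributes to the expectation of $D$ only through the
square root of its degree, which is why uneven degrees do no harm.

\subsubsection*{II. Quotients at an arbitrary sampling rate}
A $q$-quotient of a graph records the relative sizes of the parts of a
$q$-partition, and the fractions of edges within and between the parts. Let
$\delta_q(G,G')$ be the Hausdorff distance, in the $\ell^1$ norm, between the
sets of $q$-quotients of $G$ and $G'$ (see Section~\ref{sec:def}). The next
theorem is proved in Section~\ref{sec:rate}.

\begin{theorem}\label{thm:quotients}
Let $G$ be a graph with average degree $d>0$, and let $S$ be a $p$-sample.
For every integer $q\ge2$ and every $t\ge0$,
\[
\Prob\Big(\delta_q(G,G[S])>\frac{1200\,(q+t)}{\sqrt{pd}}\Big)\le 3e^{-t^2}.
\]
\end{theorem}

The set of quotients is in general far from convex. So this theorem says
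more than the preservation of linear objectives such as the size of a cut.
As an example, we deduce that modularity is preserved when $pd$ is large.

\subsubsection*{III. Constraints on three variables}
A \emph{ternary instance} $H$ over the alphabet $[q]=\{1,\dots,q\}$ is a
$3$-uniform hypergraph with a payoff function $f_e:[q]^e\to[0,1]$ on each
edge $e$. Its value $\val(H)$ is the largest average payoff of an assignment
of letters to the vertices. The instance is \emph{linear} if any two
vertices lie in at most one edge. This condition excludes, for example, a
union of triangles in which each edge is extended by many dummy variables.
We prove the following in Section~\ref{sec:ternary}.

\begin{theorem}\label{thm:ternary}
Let $S$ denote a $\frac12$-sample.
\begin{itemize}
\item[(i)] Let $0<\epsilon\le1$, and let $H$ be a linear ternary instance
over $[q]$ with $n$ vertices and
$m\ge2000\,\epsilon^{-2}q^3n\log(2qn)$ edges. With probability at least
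$1-4\exp(-\epsilon^2m/(768n))$, the instance $H[S]$ has an edge and
$|\val(H[S])-\val(H)|\le\epsilon$.
\item[(ii)] For infinitely many $n$ there is a linear instance $H$ of
Max-3XOR with $n$ vertices and $(1+o(1))\,n\log_2n$ edges, such that
$\val(H)=3/4$ and, with probability $1-o(1)$, $\val(H[S])\ge7/8-o(1)$.
\end{itemize}
\end{theorem}

\subsection{Similar sampling results}
Bhaskara, Daruki and Venkatasubramanian \cite{BDV} construct small core-sets
for Max-Cut in graphs with arbitrary degrees. They sample with probabilities
that depend on the degrees, reweight the edges, and lose logarithmic factors
in $n$. Quotients were developed for dense graphs in \cite{BCLSV}. They were
studied for sparse graphs in \cite{BCCZ}, mainly under an upper regularity
assumption, which we do not need.

Two ingredients of our proof come from the dense case. Replacing an
assignment gradually by best responses goes back to \cite{GGR}, and Mathieu
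and Schudy \cite{MS} do this one vertex at a time. Rudelson and Vershynin
\cite{RV} used comparison inequalities for random processes to bound the
cut-norm of a random submatrix. Their error term is a sum of Euclidean
lengths of columns, as ours is. Their main term carries a constant factor,
however, whereas Zhao's problem requires the factor $1$. The sources of the
ideas used for ternary instances are given in Section~\ref{sec:ternary}.

\section{Definitions, notations and background}\label{sec:def}
Graphs are finite and simple. Unless stated otherwise, $G$ has vertex set
$[n]$ and $m\ge1$ edges. Vertex $i$ has neighbourhood $N(i)$ and degree
$d_i$. The average degree is $d=2m/n$, and the maximum degree is $\Delta$.
We write $\log$ for the natural logarithm. The standard results that we use
are stated in the appendix.

\subsection{Partitions and quotients}
Fix an integer $q\ge2$, and let $\be_1,\dots,\be_q$ be the standard basis of
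$\R^q$. Put
\begin{align*}
\Y&=\{(y_1,\dots,y_n):\ y_i\in\R^q_{\ge0},\ \|y_i\|_1=1\},\\
\Z&=\{(z_1,\dots,z_n):\ z_i\in\R^q_{\ge0},\ \|z_i\|_1\le2\}.
\end{align*}
The elements of $\Y$ are \emph{fractional partitions}. Those with every
$y_i$ in $\{\be_1,\dots,\be_q\}$ are \emph{partitions}; empty parts are
allowed.

We equip $\R^q\times\R^{q\times q}$ with the standard inner product and the
entrywise norm $\|\cdot\|_1$. The unit ball of the dual norm is the cube
$\Lambda=[-1,1]^{q+q^2}$. For $u\in\Z$, define
\[
\Phi(u)=\Big(\frac1n\sum_{i=1}^nu_i,\ \
\frac1{2m}\sum_{\{i,j\}\in E(G)}\big(u_iu_j^{T}+u_ju_i^{T}\big)\Big).
\]
If $y\in\Y$, then each of the two blocks of $\Phi(y)$ has non-negative
entries with sum $1$.

\begin{definition}
The set of \emph{$q$-quotients} of $G$ is
$\Q_q(G)=\{\Phi(x):x\text{ is a partition}\}$. If $G'$ is another graph with
at least one edge, then $\delta_q(G,G')$ is the Hausdorff distance between
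$\Q_q(G)$ and $\Q_q(G')$ in the norm $\|\cdot\|_1$. This distance is at most
$4$, and we set $\delta_q(G,G')=4$ if $G'$ has no edges.
\end{definition}

For $q=2$, the fraction of edges cut by a partition is the sum of the two
off-diagonal entries of its matrix block. Hence, for graphs with at least
one edge,
\begin{equation}\label{eq:rho}
|\rho(G)-\rho(G')|\le\delta_2(G,G').
\end{equation}

\subsection{Vertex weights}
For $\xi\in[0,2]^n$ and $x\in\Y$, write
$\xi x=(\xi_1x_1,\dots,\xi_nx_n)\in\Z$. The \emph{weights} of a
$\theta$-sample $S$, where $\frac12\le\theta\le1$, are
\[
\xi_i=1/\theta\quad\text{if }i\in S,\qquad \xi_i=0\quad\text{otherwise}.
\]
They are independent, lie in $[0,2]$, and have mean $1$.

The influence of vertex $i$ will be measured by $c_i=2/n+4d_i/m$. We have
$\sum_ic_i=10$. Since $\Delta\ge2m/n$, we also have $c_i\le5\Delta/m$.
Therefore
\begin{equation}\label{eq:ci}
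\sum_{i=1}^nc_i^2\le\frac{50\Delta}{m}\le\frac{100}{d}.
\end{equation}

\section{Transferring partitions between a graph and its sample}
\label{sec:transfer}
The arguments of this section are deterministic. We attach a number $D(\xi)$
to a vector of weights, and show that it bounds the cost of carrying a
fractional partition from the weighted graph to $G$, or back.

Let $y\in\Y$ and $z\in\Z$. Suppose that we turn $z$ into $y$ by replacing
its coordinates in the order $1,\dots,n$. When vertex $i$ is replaced, the
sum of the vectors on its neighbours is
\[
h_i=h_i(y,z)=\sum_{j\in N(i),\,j<i}y_j+\sum_{j\in N(i),\,j>i}z_j .
\]
Define a linear map $L_i^{y,z}:\R^q\to\R^q\times\R^{q\times q}$ by
\[
L_i^{y,z}(w)=\Big(\frac wn,\ \frac{wh_i^T+h_iw^T}{2m}\Big).
\]
Since $\|h_i\|_1\le2d_i$ and $\|wh_i^T\|_1=\|w\|_1\|h_i\|_1$, we have
\begin{equation}\label{eq:Lnorm}
\|L_i^{y,z}(w)\|_1\le\tfrac12c_i\|w\|_1.
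\end{equation}

\begin{lemma}\label{lem:telescope}
For all $y\in\Y$ and $z\in\Z$, we have
$\Phi(y)-\Phi(z)=\sum_{i=1}^nL_i^{y,z}(y_i-z_i)$.
\end{lemma}
\begin{proof}
Let $u^{(i)}=(y_1,\dots,y_i,z_{i+1},\dots,z_n)$. The vectors $u^{(i)}$ and
$u^{(i-1)}$ differ only at vertex $i$, and $G$ has no loops. Thus
$\Phi(u^{(i)})-\Phi(u^{(i-1)})=L_i^{y,z}(y_i-z_i)$. Now sum over $i$.
\end{proof}

\begin{definition}[Defect of a weight vector]\label{def:defect}
For $(\lambda,y,z)\in\Lambda\times\Y\times\Z$, let
\[
M_i(\lambda,y,z)=\max_{a\in[q]}\ \langle\lambda,L_i^{y,z}(\be_a)\rangle .
\]
The \emph{defect} of $\xi\in[0,2]^n$ is
\[
D(\xi)=\sup_{\lambda,y,z}\ \Big|\sum_{i=1}^n(\xi_i-1)M_i(\lambda,y,z)\Big|.
\]
\end{definition}

Two features of this definition will be important. One pair $(y,z)$ serves
all $n$ steps of the replacement, and the set over which the supremum is
taken does not depend on $\xi$.

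\begin{proposition}\label{prop:transfer}
Let $\xi\in[0,2]^n$.
\begin{itemize}
\item[(i)] For every $x\in\Y$ there is a $y\in\Y$ with
$\|\Phi(y)-\Phi(\xi x)\|_1\le D(\xi)$.
\item[(ii)] For every $y\in\Y$ there is an $x\in\Y$ with
$\|\Phi(y)-\Phi(\xi x)\|_1\le D(\xi)$.
\end{itemize}
\end{proposition}
\begin{proof}
We first solve the convex problem in which the maps $L_i^{y,z}$ are held
fixed.

\begin{claim}\label{claim:convex}
For all $y\in\Y$ and $z\in\Z$, the sets
\[
C=\Big\{\sum_iL_i^{y,z}(w_i):w\in\Y\Big\}
\quad\text{and}\quad
C_\xi=\Big\{\sum_i\xi_iL_i^{y,z}(w_i):w\in\Y\Big\}
\]
are at Hausdorff distance at most $D(\xi)$.
\end{claim}
\begin{proof}[Proof of claim]
Both sets are compact and convex. The vectors $w_i$ vary independently and
$\xi_i\ge0$, so for $\lambda\in\Lambda$,
\[
\max_{v\in C}\langle\lambda,v\rangle=\sum_iM_i(\lambda,y,z),\qquad
\max_{v\in C_\xi}\langle\lambda,v\rangle=\sum_i\xi_iM_i(\lambda,y,z).
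\]
These two numbers differ by at most $D(\xi)$. For $b\in C_\xi$, the minimax
theorem now gives
\[
\min_{v\in C}\|b-v\|_1
=\max_{\lambda\in\Lambda}\Big(\langle\lambda,b\rangle
-\max_{v\in C}\langle\lambda,v\rangle\Big)\le D(\xi).
\]
The same argument applies with $C$ and $C_\xi$ interchanged.
\end{proof}

To prove (i), fix $x$ and put $z=\xi x$. For $y\in\Y$, let
\[
K(y)=\Big\{w\in\Y:\ \Big\|\sum_iL_i^{y,z}(w_i-z_i)\Big\|_1\le D(\xi)\Big\}.
\]
The point $\sum_iL_i^{y,z}(z_i)$ lies in $C_\xi$, so $K(y)$ is non-empty by
Claim~\ref{claim:convex}. It is convex, because the sum is affine in $w$.
The graph of $K$ is closed, because the sum is continuous in $(y,w)$. By
Kakutani's theorem there is a $y\in\Y$ with $y\in K(y)$. By
Lemma~\ref{lem:telescope}, this $y$ satisfies (i).

To prove (ii), fix $y$. For $x\in\Y$, let
\[
K'(x)=\Big\{w\in\Y:\
\Big\|\sum_iL_i^{y,\xi x}(y_i-\xi_iw_i)\Big\|_1\le D(\xi)\Big\}.
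\]
Here $\sum_iL_i^{y,\xi x}(y_i)$ lies in $C$, so $K'(x)$ is non-empty. As
before, $K'$ has convex values and a closed graph, and a fixed point of $K'$
satisfies (ii).
\end{proof}

\section{Properties of $D$ and proof of Theorem~\ref{thm:main}}
\label{sec:defect}
The functions $M_i$ are maxima of $q$ simple expressions. In
Subsection~\ref{subsec:comparison} we remove these maxima by a comparison
argument. What remains is a Gaussian process that is affine in $(y,z)$, and
its supremum can be bounded vertex by vertex. We do this in
Subsection~\ref{subsec:bound}, and then return from fractional partitions to
partitions.

\subsection{A comparison lemma}\label{subsec:comparison}
The following is a standard consequence of the Sudakov--Fernique inequality.
We include the short proof.

\begin{lemma}\label{lem:comparison}
Let $T$ be a compact metric space, and let $\psi_{ia}:T\to\R$ be continuous
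for $i\in[n]$ and $a\in[q]$. Let $X_1,\dots,X_n$ be independent random
variables in $[-1,1]$ with mean $0$, and let $g_{ia}$ be independent
standard Gaussian variables. Then
\[
\E\sup_{\tau\in T}\sum_iX_i\max_a\psi_{ia}(\tau)\le
\sqrt{\frac\pi2}\ \E\sup_{\tau\in T}\sum_{i,a}g_{ia}\psi_{ia}(\tau).
\]
\end{lemma}
\begin{proof}
Put $\mu_i=\max_a\psi_{ia}$ and $\varphi(v)=\sup_\tau\sum_iv_i\mu_i(\tau)$
for $v\in\R^n$. The function $\varphi$ is convex and positively homogeneous.
A convex function on $[-1,1]$ lies below its chord. So replacing the $X_i$,
one at a time, by independent uniform signs $\sigma_i$ does not decrease the
expectation, and $\E\varphi(X)\le\E\varphi(\sigma)$.

A standard Gaussian vector $g\in\R^n$ has the same distribution as
$(\sigma_i|g_i|)_i$, where $\sigma$ is independent of $g$. Since
$\E|g_i|=\sqrt{2/\pi}$, Jensen's inequality gives
$\E\varphi(\sigma)\le\sqrt{\pi/2}\,\E\varphi(g)$.

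Finally, for $\tau,\tau'\in T$,
\[
\sum_i\big(\mu_i(\tau)-\mu_i(\tau')\big)^2\le
\sum_{i,a}\big(\psi_{ia}(\tau)-\psi_{ia}(\tau')\big)^2 .
\]
Hence $\E\varphi(g)\le\E\sup_\tau\sum_{i,a}g_{ia}\psi_{ia}(\tau)$ by the
Sudakov--Fernique inequality.
\end{proof}

\subsection{An upper bound on the defect of a sample}\label{subsec:bound}
\begin{proposition}\label{prop:defect}
Let $\xi$ be the weights of a $\theta$-sample, where
$\frac12\le\theta\le1$. For every $s\ge0$,
\begin{equation}\label{eq:tail1}
\Prob\Big(D(\xi)>\frac{6q}{\sqrt d}+s\Big)\le
2\exp\Big(-\frac{s^2m}{25\Delta}\Big).
\end{equation}
In particular, for every $t\ge0$,
\begin{equation}\label{eq:tail2}
\Prob\Big(D(\xi)>\frac{8(q+t)}{\sqrt d}\Big)\le2e^{-t^2}.
\end{equation}
\end{proposition}
\begin{proof}
Write $D(\xi)=\max\{D_+,D_-\}$, where
$D_\pm=\sup_{\lambda,y,z}\sum_i\pm(\xi_i-1)M_i(\lambda,y,z)$. Apply
Lemma~\ref{lem:comparison} with $X_i=\pm(\xi_i-1)$ and
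$\psi_{ia}(\lambda,y,z)=\langle\lambda,L_i^{y,z}(\be_a)\rangle$. Writing
$g_i=(g_{ia})_{a\in[q]}\in\R^q$ and taking the supremum over $\lambda$, we
get
\begin{equation}\label{eq:gauss}
\E D_\pm\le\sqrt{\frac\pi2}\ \E\sup_{y,z}\Big\|\sum_iL_i^{y,z}(g_i)\Big\|_1 .
\end{equation}

For a vertex $j$, let $d_j^+$ and $d_j^-$ be the numbers of neighbours
larger and smaller than $j$. Let $g_j^+$ and $g_j^-$ be the sums of the
vectors $g_i$ over these two sets of neighbours. Changing the order of
summation gives
\[
\sum_ig_ih_i^T=\sum_j\big(g_j^+y_j^T+g_j^-z_j^T\big).
\]
Since $\|y_j\|_1=1$ and $\|z_j\|_1\le2$, it follows that
\[
\Big\|\sum_iL_i^{y,z}(g_i)\Big\|_1\le
\frac1n\Big\|\sum_ig_i\Big\|_1
+\frac1m\sum_j\big(\|g_j^+\|_1+2\|g_j^-\|_1\big).
\]
The right-hand side no longer depends on $y$ or $z$. A sum of $k$
independent standard Gaussian vectors in $\R^q$ has expected $\ell^1$ norm
$q\sqrt{2k/\pi}$. Moreover,
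$(d_j^+)^{1/2}+2(d_j^-)^{1/2}\le\sqrt{5d_j}$ and
$\sum_j\sqrt{d_j}\le n\sqrt d$, both by the Cauchy--Schwarz inequality. As
$d<n$, inequality \eqref{eq:gauss} yields
\[
\E D_\pm\le\frac q{\sqrt n}+\frac{\sqrt5\,q}m\sum_j\sqrt{d_j}
\le\frac{(1+2\sqrt5)\,q}{\sqrt d}\le\frac{6q}{\sqrt d}.
\]

By \eqref{eq:Lnorm}, $|M_i|\le c_i/2$ everywhere. So changing $\xi_i$ within
$[0,2]$ changes $D_\pm$ by at most $c_i$. The bounded differences inequality
and \eqref{eq:ci} give
\[
\Prob(D_\pm>\E D_\pm+s)\le\exp\Big(-\frac{s^2m}{25\Delta}\Big),
\]
and \eqref{eq:tail1} follows. For \eqref{eq:tail2}, take $s=8t/\sqrt d$ and
use $m/\Delta\ge d/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Two steps remain. We have to round fractional partitions, and to normalize
by the actual numbers of vertices and edges of the sample.

\begin{lemma}\label{lem:round}
For all $\xi\in[0,2]^n$ and $x\in\Y$, there is a partition $\hat x$ with
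$\|\Phi(\xi\hat x)-\Phi(\xi x)\|_1\le18q/\sqrt d$.
\end{lemma}
\begin{proof}
Choose $\hat x_i=\be_a$ with probability $x_{ia}$, independently for each
$i$. Then $\E\Phi(\xi\hat x)=\Phi(\xi x)$. Changing $\hat x_i$ moves
$\xi_i\hat x_i$ by at most $4$ in the $\ell^1$ norm. It therefore moves
$\Phi(\xi\hat x)$ by at most $4(1/n+2d_i/m)=2c_i$ in the $\ell^1$ norm, and
hence also in the $\ell^2$ norm. Summing the Efron--Stein inequality over
all coordinates and using \eqref{eq:ci}, we obtain
\[
\E\|\Phi(\xi\hat x)-\Phi(\xi x)\|_2^2\le\frac12\sum_i(2c_i)^2\le\frac{200}d .
\]
There are $q+q^2\le\frac32q^2$ coordinates. So the expected $\ell^1$
distance is at most $q\sqrt{300/d}\le18q/\sqrt d$.
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $S$ be an outcome of a $\theta$-sample, where $\frac12\le\theta\le1$,
and suppose that its weights have defect $D=D(\xi)<1$. Then $G[S]$ has an
edge, its average degree is at least $(1-D)\theta d$, and
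\[
\delta_q(G,G[S])\le2D+\frac{18q}{\sqrt d}.
\]
\end{lemma}
\begin{proof}
Let $\alpha=|S|/(\theta n)$ and $\beta=e(G[S])/(\theta^2m)$. For every
$x\in\Y$, the entries of the two blocks of $\Phi(\xi x)$ sum to $\alpha$ and
$\beta$. For $\Phi(y)$ with $y\in\Y$, both sums are $1$. So
Proposition~\ref{prop:transfer} implies that
\[
|\alpha-1|+|\beta-1|\le D.
\]
In particular $\beta>0$. The average degree of $G[S]$ is
$\theta d\beta/\alpha$, and
$\beta/\alpha\ge(1-|\beta-1|)(1-|\alpha-1|)\ge1-D$.

For a partition $x$ of $[n]$, let $\Phi_S(x)\in\Q_q(G[S])$ be the quotient
given by the restriction of $x$ to $S$. Every quotient of $G[S]$ has this
form. Multiplying the two blocks of $\Phi_S(x)$ by $\alpha$ and $\beta$
gives $\Phi(\xi x)$. Thus
\begin{equation}\label{eq:normalize}
\|\Phi_S(x)-\Phi(\xi x)\|_1=|\alpha-1|+|\beta-1|\le D.
\end{equation}

Given a quotient $\Phi_S(x)$, apply \eqref{eq:normalize}, then
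Proposition~\ref{prop:transfer}(i), and then Lemma~\ref{lem:round} with all
weights equal to $1$. This produces a quotient of $G$ within distance
$2D+18q/\sqrt d$. Given a quotient of $G$, apply
Proposition~\ref{prop:transfer}(ii), then Lemma~\ref{lem:round} with the
weights $\xi$, and then \eqref{eq:normalize}. This produces a quotient of
$G[S]$ within the same distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=2$ and $\theta=\frac12$. The hypothesis says that
$\sqrt d\ge120/\epsilon$. By \eqref{eq:tail1} with $s=\epsilon/4$, we have
\[
D(\xi)\le\frac{12}{\sqrt d}+\frac\epsilon4<1
\]
with probability at least $1-2\exp(-\epsilon^2m/(400\Delta))$. On this event,
Lemma~\ref{lem:onestep} and \eqref{eq:rho} show that $G[S]$ has an edge and
\[
|\rho(G[S])-\rho(G)|\le\frac{24}{\sqrt d}+\frac\epsilon2+\frac{36}{\sqrt d}
\le\epsilon .\qedhere
\]
\end{proof}

\subsection{Sharpness of the bound}
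A graph with a few vertices of very large degree shows that the exponent
$\epsilon^2m/n$ has the right order.

\begin{proposition}\label{prop:sharp}
There is an absolute constant $c>0$ with the following property. For every
$0<\epsilon\le\frac1{10}$ and every integer $k\ge1$, there are graphs $G_N$
with $|V(G_N)|\to\infty$ and $e(G_N)/|V(G_N)|\to2k$, whose
$\frac12$-samples satisfy
\[
\liminf_{N\to\infty}\ \Prob\big(|\rho(G_N[S])-\rho(G_N)|>\epsilon\big)
\ge c\exp(-\epsilon^2k/c).
\]
\end{proposition}
\begin{proof}
Let $G_N$ be the disjoint union of $K_{k,N}$ and a clique on
$\lceil\sqrt{2kN}\rceil$ vertices. It has $(1+o(1))N$ vertices, and each
component has $(1+o(1))kN$ edges. So $\rho(G_N)\to3/4$.

Condition on the number $X$ of sampled vertices in the part of size $k$, and
put $w=2X/k$. With probability $1-o(1)$, the sample of $K_{k,N}$ has
$(w+o(1))kN/4$ edges, and the sample of the clique has $(1+o(1))kN/4$ edges.
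Then
\[
\rho(G_N)-\rho(G_N[S])=\frac34-\frac{w+\frac12}{w+1}+o(1)
=\frac{1-w}{4(1+w)}+o(1).
\]
The last fraction exceeds $\epsilon$ if $w<1-8\epsilon$, that is, if
$X<k/2-4\epsilon k$. The lower bound for binomial tails in the appendix
completes the proof.
\end{proof}

\begin{remark}
The order $\epsilon^{-2}$ is also needed when $\Delta=o(m)$. Dembo,
Montanari and Sen \cite{DMS} proved that the Erd\H{o}s--R\'enyi graph with
average degree $d$ has, with probability tending to $1$ as $n\to\infty$,
max-cut density $\frac12+(P_*+o_d(1))/\sqrt d$. Here $P_*>0$ is an absolute
constant, and $o_d(1)\to0$ as $d\to\infty$. A $\frac12$-sample induces an
Erd\H{o}s--R\'enyi graph with average degree $d/2+o(1)$. So sampling raises
the density by $(\sqrt2-1+o_d(1))P_*/\sqrt d$.
\end{remark}

\section{Quotients at an arbitrary sampling rate}\label{sec:rate}
A $p$-sample can be produced by repeated halving. Each step roughly halves
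the average degree, so the errors increase geometrically and the last few
steps dominate their sum.

\begin{proof}[Proof of Theorem~\ref{thm:quotients}]
Let $\eta=(q+t)/\sqrt{pd}$. Since $\delta_q\le4$, we may assume that
$\eta\le1/300$. Choose $k\ge1$ with $2^{-k}<p\le2^{-(k-1)}$. Let
$\theta_1=2^{k-1}p$ and $\theta_2=\dots=\theta_k=\frac12$, and put
$p_j=\theta_1\cdots\theta_j$, with $p_0=1$. Then
$p_{j-1}\ge p_j=2^{k-j}p$ for $1\le j\le k$.

Let $G_0=G$, and let $G_j$ be induced by a $\theta_j$-sample of $G_{j-1}$.
The graph $G_k$ has the same distribution as $G[S]$. Define
\[
b_j=(1+k-j)\,2^{-(k-j)/2}\,\eta,\qquad\text{so that}\qquad
\sum_{j=1}^kb_j\le\frac{\eta}{(1-2^{-1/2})^2}\le12\eta .
\]
Call step $j$ \emph{good} if $G_{j-1}$ has an edge and the weights of that
step have defect at most $12b_j$ with respect to $G_{j-1}$. Note that
$\sum_j12b_j\le144\eta<\frac12$.

Suppose that steps $1,\dots,j-1$ are good, and write $\ell=k-j$. By
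Lemma~\ref{lem:onestep}, the average degree $d'$ of $G_{j-1}$ satisfies
\[
d'\ge p_{j-1}d\prod_{i<j}(1-12b_i)\ge\tfrac12\,2^{\ell}pd .
\]
As $q+t+\ell\le(1+\ell)(q+t)$, this gives
\[
\frac{8(q+t+\ell)}{\sqrt{d'}}\le8\sqrt2\,b_j\le12b_j
\qquad\text{and}\qquad
\frac{18q}{\sqrt{d'}}\le26b_j .
\]
Apply \eqref{eq:tail2} conditionally on $G_{j-1}$, with $t+\ell$ in place of
$t$. It shows that step $j$ fails to be good with probability at most
$2e^{-(t+\ell)^2}$. If the step is good, then
$\delta_q(G_{j-1},G_j)\le50b_j$ by Lemma~\ref{lem:onestep}.

So all steps are good, except with probability at most
$2e^{-t^2}\sum_{\ell\ge0}e^{-\ell^2}\le3e^{-t^2}$. When they are, the
triangle inequality gives $\delta_q(G,G_k)\le600\eta$.
\end{proof}

We illustrate the theorem with a non-linear objective. For a partition whose
quotient has matrix block $(\beta_{ab})$, let $r_a=\sum_b\beta_{ab}$, and
call $\sum_a(\beta_{aa}-r_a^2)$ the \emph{score} of the partition. The
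\emph{modularity} $\md(G)\in[0,1]$ of Newman and Girvan \cite{NG} is the
largest score of a partition with any number of parts. It is taken to be $0$
for a graph without edges.

\begin{corollary}
There is an absolute constant $C$ such that, for every graph $G$ with
average degree $d$ and every $p$-sample $S$ with $pd\ge1$,
\[
\Prob\big(|\md(G[S])-\md(G)|>C(pd)^{-1/4}\big)\le3e^{-\sqrt{pd}}.
\]
\end{corollary}
\begin{proof}
As observed in \cite{DT}, merging the parts of a partition at random into
$q$ groups multiplies its score by $1-1/q$ in expectation. This holds
because $\sum_{a,b}(\beta_{ab}-r_ar_b)=0$. So restricting to $q$ parts lowers
the maximum by at most $1/q$. The score is a $3$-Lipschitz function of the
quotient. Hence
\[
|\md(G[S])-\md(G)|\le1/q+3\delta_q(G,G[S]).
\]
Now apply Theorem~\ref{thm:quotients} with $q=t=\lceil(pd)^{1/4}\rceil+1$.
\end{proof}

\section{Constraints on three variables}\label{sec:ternary}
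For ternary instances, the Gaussian process of
Subsection~\ref{subsec:bound} becomes quadratic in $(y,z)$. Such processes
are closely related to locally decodable codes; see \cite{BDG,BG}. The two
halves of Theorem~\ref{thm:ternary} follow the corresponding facts about
codes with two queries. The upper bound uses a matrix Khintchine inequality,
as in \cite{BG}, and the example is built on the hypercube, like the
Hadamard code. We treat them in separate subsections.

\subsection{Instances with at least logarithmic average degree}
The objective is now a single number, so a greedy choice can take the place
of the fixed point argument. To deal with uneven degrees, we normalize each
vertex by its degree plus the average degree, a device of Hsieh, Kothari and
Mohanty \cite{HKM}.

\begin{proof}[Proof of Theorem~\ref{thm:ternary}(i)]
Let $H$ have vertex set $[n]$, degrees $d_i$ and average degree $d=3m/n$.
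For an edge $e=\{i,j,k\}$, let $f_e(a,b,c)$ be its payoff when $i,j,k$
receive $a,b,c$ respectively. For $u\in\Z$, put
\[
F(u)=\sum_{e=\{i,j,k\}}\ \sum_{a,b,c\in[q]}f_e(a,b,c)\,u_{ia}u_{jb}u_{kc}.
\]
Let $\xi\in\{0,2\}^n$ be the weights of $S$. Let $X=\max_xF(\xi x)$, where
$x$ ranges over partitions, and let $Y=8e(H[S])$. Then $\E Y=m$, and
$\val(H[S])=X/Y$ whenever $Y>0$.

\begin{claim}\label{claim:bias}
We have $0\le\E X-m\val(H)\le22\sqrt{q^3mn\log(2qn)}$.
\end{claim}
\begin{proof}[Proof of claim]
The lower bound holds because $\E F(\xi x)=F(x)$ for each fixed $x$.

For $y\in\Y$ and $z\in\Z$, let
$u^{(i)}=(y_1,\dots,y_i,z_{i+1},\dots,z_n)$ and
\[
\psi_{ia}(y,z)=\sum_{e=\{i,j,k\}}\ \sum_{b,c\in[q]}
f_e(a,b,c)\,u^{(i)}_{jb}u^{(i)}_{kc},
\]
where the first sum is over the edges containing $i$. Telescoping as in
Lemma~\ref{lem:telescope} gives
\[
F(y)-F(z)=\sum_{i,a}(y_{ia}-z_{ia})\,\psi_{ia}(y,z).
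\]
Let $x$ attain $X$, and take $z=\xi x$. Since $\psi_{ia}$ depends on $y$
only through $y_1,\dots,y_{i-1}$, we can choose $y_1,\dots,y_n$ in turn so
that $y_i=\be_a$ for a letter $a$ maximizing $\psi_{ia}(y,z)$. Then
$F(y)-X\ge\sum_i(1-\xi_i)\max_a\psi_{ia}(y,z)$. As $F(y)\le m\val(H)$,
Lemma~\ref{lem:comparison} yields
\begin{equation}\label{eq:bias}
\E X-m\val(H)\le\sqrt{\frac\pi2}\
\E\sup_{y\in\Y,\,z\in\Z}\ \sum_{i,a}g_{ia}\psi_{ia}(y,z).
\end{equation}

Regard $w=(y,z)$ as a vector in $\R^{2qn}$, with $2q$ coordinates for each
vertex. Then $\psi_{ia}=\frac12w^TA_{ia}w$ for the following symmetric
matrix $A_{ia}$. For each edge $e=\{i,j,k\}$, it has the block
$(f_e(a,b,c))_{b,c}$ in the rows of $u^{(i)}_j$ and the columns of
$u^{(i)}_k$, together with the transposed block. All other entries are zero.
Each block has operator norm at most $q$. Since $H$ is linear, the pairs
$\{j,k\}$ that occur for a fixed $i$ are disjoint.

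Let $R$ be the diagonal matrix with entry $r_j=d_j+d$ on all coordinates of
vertex $j$, and let $B_{ia}=R^{-1/2}A_{ia}R^{-1/2}$. By the disjointness just
noted, $B_{ia}^2$ is block diagonal with one block for each vertex. The
block of $j$ has norm at most $q^2/(r_jr_k)\le q^2/(r_jd)$ if $\{i,j,k\}$ is
an edge, and it is zero if there is no such edge. For a fixed $j$, there are
$2d_j$ vertices $i$ of the first kind. Therefore
\[
\Big\|\sum_{i,a}B_{ia}^2\Big\|\le\max_j\ 2d_j\cdot q\cdot\frac{q^2}{r_jd}
\le\frac{2q^3}d .
\]

Let $B=\sum_{i,a}g_{ia}B_{ia}$. It has trace zero, so its largest eigenvalue
$\lambda_{\max}(B)$ is non-negative. Also
\[
w^TRw=\sum_jr_j\big(\|y_j\|_2^2+\|z_j\|_2^2\big)\le5\sum_jr_j=30m .
\]
Hence the supremum in \eqref{eq:bias} is at most $15m\,\lambda_{\max}(B)$.
By the bound for matrix Gaussian series, the right-hand side of
\eqref{eq:bias} is at most
\[
\sqrt{\frac\pi2}\cdot15m\sqrt{\frac{4q^3\log(2qn)}d}
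\le22\sqrt{q^3mn\log(2qn)}.\qedhere
\]
\end{proof}

By the hypothesis on $m$, the upper bound in Claim~\ref{claim:bias} is at
most $\epsilon m/2$. Changing $\xi_i$ changes each of $X$ and $Y$ by at most
$8d_i$. Linearity gives $d_i\le n/2$, so $\sum_i(8d_i)^2\le96mn$. By the
bounded differences inequality, both $X$ and $Y$ are within $\epsilon m/4$
of their means, except with probability at most
$4\exp(-\epsilon^2m/(768n))$. In that case $Y>0$, and since $0\le X/Y\le1$,
\[
\Big|\frac XY-\val(H)\Big|\le\frac XY\Big|1-\frac Ym\Big|
+\Big|\frac Xm-\val(H)\Big|\le\frac\epsilon4+\frac{3\epsilon}4=\epsilon .
\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to arbitrary payoffs $f_e:[q]^e\to[0,1]$ on the edges
of a simple graph. There the process in \eqref{eq:bias} is linear, and the
coefficients of $y_{jb}$ and $z_{jb}$ are centred Gaussian variables with
variances at most $qd_j^+$ and $qd_j^-$. So the right-hand side of
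\eqref{eq:bias} is at most $\sqrt5\,q^{3/2}\sum_j\sqrt{d_j}$, and no
logarithm appears.
\end{remark}

\subsection{An instance on the hypercube}
In the following example, the vertices of large degree come in pairs, and
the two vertices of a pair make conflicting demands. The remaining vertices
have enough freedom to satisfy any one vertex from each pair. They can
therefore adapt to the sample.

\begin{proof}[Proof of Theorem~\ref{thm:ternary}(ii)]
Let $k\to\infty$. The vertices of $H$ are the pairs
$(u,b)\in\{0,1\}^k\times\{0,1\}$, together with $2k$ \emph{hubs}
$s_1,t_1,\dots,s_k,t_k$. Assignments $x$ take values in $\{-1,1\}$. If
$u_i=0$, write $u^i$ for the vector obtained from $u$ by changing $u_i$ to
$1$. For each $i\in[k]$ and each $u$ with $u_i=0$, we impose the four
equations
\begin{equation}\label{eq:chsh}
\begin{aligned}
x(s_i)\,x(u,b)\,x(u^i,b)&=1,\\
x(t_i)\,x(u,b)\,x(u^i,1-b)&=(-1)^b,
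\end{aligned}
\qquad b\in\{0,1\}.
\end{equation}
Apart from the hubs, this is the sign pattern of the CHSH inequality
\cite{CHSH}. Each equation is an edge, with payoff $1$ if it holds and $0$
otherwise.

There are $n=2^{k+1}+2k$ vertices and $k2^{k+1}=(1+o(1))\,n\log_2n$ edges.
Each hub lies in $2^k$ edges, which induce a perfect matching on the
non-hub vertices. These $2k$ matchings are edge-disjoint, so $H$ is linear
and every non-hub vertex has degree $2k$.

The product of the four left-hand sides in \eqref{eq:chsh} is $1$, and the
product of the four right-hand sides is $-1$. Thus at most three of the four
equations hold, and $\val(H)\le3/4$.

\begin{claim}\label{claim:adapt}
For every $T\subseteq[k]$ there is an assignment that satisfies all
equations at the hubs $t_i$ with $i\in T$ and $s_i$ with $i\notin T$, and
exactly half of the equations at each other hub.
\end{claim}
\begin{proof}[Proof of claim]
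Give every hub the value $1$. Let $J(\alpha,\beta)=(-\beta,\alpha)$, and set
\[
\big(x(u,0),x(u,1)\big)=J^{\,\sum_{i\in T}u_i}(1,1).
\]
Fix $i$ and $u$ with $u_i=0$, and let $(\alpha,\beta)$ be the pair of values
at $u$. If $i\in T$, the pair at $u^i$ is $(-\beta,\alpha)$. Both equations
at $t_i$ then hold, and the equations at $s_i$ read $-\alpha\beta=1$ and
$\alpha\beta=1$. If $i\notin T$, the pair at $u^i$ is $(\alpha,\beta)$. Both
equations at $s_i$ then hold, and the equations at $t_i$ read
$\alpha\beta=1$ and $\alpha\beta=-1$. In each case, exactly one of the last
two equations holds.
\end{proof}

In particular, $\val(H)=3/4$. Now expose the sampled hubs. Let $k_1$ and
$k_2$ count the indices $i$ for which exactly one, respectively both, of
$s_i$ and $t_i$ lie in $S$. With probability $1-o(1)$, we have
$k_1=(\frac12+o(1))k$ and $k_2=(\frac14+o(1))k$.

Apply Claim~\ref{claim:adapt} with $T=\{i:t_i\in S,\ s_i\notin S\}$. There
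are $(k_1+2k_2)2^k$ equations whose hub is sampled, and the assignment
satisfies $(k_1+\frac32k_2)2^k$ of them. Next expose the non-hub vertices.
Each of these equations survives with probability $\frac14$, and each of the
$2^{k+1}$ non-hub vertices affects at most $2k$ equations. By the bounded
differences inequality, the numbers of surviving equations and of surviving
satisfied equations are within $o(k2^k)$ of their conditional means, with
probability $1-o(1)$. Hence
\[
\val(H[S])\ge\frac{k_1+\frac32k_2}{k_1+2k_2}-o(1)=\frac78-o(1).\qedhere
\]
\end{proof}

\section{Conclusions and further work}
We have answered Zhao's question. In any graph with average degree of order
$\epsilon^{-2}\log(1/\gamma)$, a random half of the vertices determines the
max-cut density to within $\epsilon$, with probability at least $1-\gamma$.
This order cannot be lowered. More generally, a $p$-sample determines the
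set of $q$-quotients with typical error $O(q/\sqrt{pd})$. We have not tried
to optimize the dependence on $q$. Any improvement there would also improve
the exponent $1/4$ that we obtain for modularity.

For linear ternary instances, the required average degree has order
$\log n$. The instance in Theorem~\ref{thm:ternary}(ii) has minimum degree
tending to infinity and maximum degree $o(m)$, so these two conditions do
not remove the logarithm. The reduction to a Gaussian process in
\eqref{eq:bias} works for constraints on any number $r$ of variables, and
leads to a polynomial of degree $r-1$. We do not know the right threshold
for $r\ge4$. In view of \cite{BDG,BG}, we expect it to be tied to the
optimal length of locally decodable codes with $r-1$ queries.

\appendix
\section{Standard results}
We list the results used above, in the form in which we need them.

\medskip\noindent\textbf{Kakutani's theorem} \cite{Kakutani}.
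Let $\Y$ be a non-empty compact convex subset of a Euclidean space. Suppose
that $K(y)\subseteq\Y$ is non-empty and convex for every $y\in\Y$, and that
$\{(y,w):w\in K(y)\}$ is closed. Then $y\in K(y)$ for some $y\in\Y$.

\medskip\noindent\textbf{The Sudakov--Fernique inequality}
\cite[Section~7.2]{Vershynin}.
Let $(U_\tau)$ and $(V_\tau)$ be centred Gaussian processes with continuous
paths on a compact metric space. If
$\E(U_\tau-U_{\tau'})^2\le\E(V_\tau-V_{\tau'})^2$ for all $\tau,\tau'$, then
$\E\sup_\tau U_\tau\le\E\sup_\tau V_\tau$.

\medskip\noindent\textbf{The bounded differences inequality}
\cite[Theorem~6.2]{BLM}.
Let $W$ be a function of independent random variables that changes by at
most $a_i$ when the $i$th variable is changed. For $s\ge0$, each of
$\Prob(W>\E W+s)$ and $\Prob(W<\E W-s)$ is at most
$\exp(-2s^2/\sum_ia_i^2)$.

\medskip\noindent\textbf{The Efron--Stein inequality}
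\cite[Theorem~3.1]{BLM}.
Let $W$ be a square-integrable function of independent random variables, and
let $W_i$ be obtained by replacing the $i$th variable with an independent
copy. Then $\operatorname{Var}W\le\frac12\sum_i\E(W-W_i)^2$.

\medskip\noindent\textbf{Matrix Gaussian series}
\cite[Theorem~4.6.1]{Tropp}.
Let $B_1,\dots,B_r$ be real symmetric $N\times N$ matrices, and let
$g_1,\dots,g_r$ be independent standard Gaussian variables. With
$\|\cdot\|$ denoting the operator norm,
\[
\E\,\lambda_{\max}\Big(\sum_ig_iB_i\Big)\le
\Big(2\,\Big\|\sum_iB_i^2\Big\|\log N\Big)^{1/2}.
\]

\medskip\noindent\textbf{A lower bound for binomial tails.}
This is a standard consequence of Stirling's formula. There is an absolute
constant $c_0>0$ such that, if $X$ is binomial with parameters $k\ge1$ and
$\frac12$, then $\Prob(X<k/2-uk)\ge c_0\exp(-u^2k/c_0)$ for all
$0\le u\le\frac25$.

\begin{thebibliography}{99}

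\bibitem{ADKK}
N.~Alon, W.~Fernandez de la Vega, R.~Kannan, M.~Karpinski,
Random sampling and approximation of MAX-CSPs,
J. Comput. System Sci. 67 (2003) 212--243.

\bibitem{BHHS}
B.~Barak, M.~Hardt, T.~Holenstein, D.~Steurer,
Subsampling mathematical relaxations and average-case complexity,
in: Proceedings of SODA, 2011.

\bibitem{BDV}
A.~Bhaskara, S.~Daruki, S.~Venkatasubramanian,
Sublinear algorithms for MAXCUT and correlation clustering,
in: Proceedings of ICALP, 2018.

\bibitem{BCCZ}
C.~Borgs, J.~T.~Chayes, H.~Cohn, Y.~Zhao,
An $L^p$ theory of sparse graph convergence II: LD convergence, quotients
and right convergence,
Ann. Probab. 46 (2018) 337--396.

\bibitem{BCLSV}
C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os, K.~Vesztergombi,
Convergent sequences of dense graphs II. Multiway cuts and statistical
physics,
Ann. of Math. 176 (2012) 151--219.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, P.~Massart,
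Concentration Inequalities,
Oxford University Press, 2013.

\bibitem{BDG}
J.~Bri\"et, Z.~Dvir, S.~Gopi,
Outlaw distributions and locally decodable codes,
in: Proceedings of ITCS, 2017.

\bibitem{BG}
J.~Bri\"et, S.~Gopi,
Gaussian width bounds with applications to arithmetic progressions in random
settings,
Int. Math. Res. Not. (2020).

\bibitem{CHSH}
J.~F.~Clauser, M.~A.~Horne, A.~Shimony, R.~A.~Holt,
Proposed experiment to test local hidden-variable theories,
Phys. Rev. Lett. 23 (1969) 880--884.

\bibitem{DMS}
A.~Dembo, A.~Montanari, S.~Sen,
Extremal cuts of sparse random graphs,
Ann. Probab. 45 (2017) 1190--1217.

\bibitem{DT}
T.~N.~Dinh, M.~T.~Thai,
Community detection in scale-free networks: approximation algorithms for
maximizing modularity,
IEEE J. Sel. Areas Commun. 31 (2013) 997--1006.

\bibitem{GS}
L.~Gishboliner, A.~Shapira,
Polynomial property testing,
arXiv:2508.16878 (2025).

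\bibitem{GGR}
O.~Goldreich, S.~Goldwasser, D.~Ron,
Property testing and its connection to learning and approximation,
J. ACM 45 (1998) 653--750.

\bibitem{HKM}
J.-T.~Hsieh, P.~K.~Kothari, S.~Mohanty,
A simple and sharper proof of the hypergraph Moore bound,
in: Proceedings of SODA, 2023.

\bibitem{Kakutani}
S.~Kakutani,
A generalization of Brouwer's fixed point theorem,
Duke Math. J. 8 (1941) 457--459.

\bibitem{MS}
C.~Mathieu, W.~Schudy,
Yet another algorithm for dense max cut: go greedy,
in: Proceedings of SODA, 2008.

\bibitem{NG}
M.~E.~J.~Newman, M.~Girvan,
Finding and evaluating community structure in networks,
Phys. Rev. E 69 (2004) 026113.

\bibitem{RV}
M.~Rudelson, R.~Vershynin,
Sampling from large matrices: an approach through geometric functional
analysis,
J. ACM 54 (2007), Article 21.

\bibitem{Tropp}
J.~A.~Tropp,
An introduction to matrix concentration inequalities,
Found. Trends Mach. Learn. 8 (2015) 1--230.

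\bibitem{Vershynin}
R.~Vershynin,
High-Dimensional Probability,
Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
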